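\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{recollection}[subsection]{Recollection}
\newtheorem{construction}[subsection]{Construction}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{notation}[subsection]{Notation}

\newcommand{\bA}{\mathbb A}
\newcommand{\bN}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\Qlbar}{\overline{\bQ}_\ell}
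\newcommand{\sbar}{{\overline s}}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Rk}{Rk}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}

\title{Estimates for Betti numbers of étale sheaves by contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu and Teyssier bounded the Betti numbers of a constructible sheaf in characteristic $p>0$ in terms of its rank, its stratification and its wild ramification, uniformly in proper families and in $\ell$. We give a short proof of their theorem, with the same optimal degrees, which uses ramification theory on curves only. A local system on $\bA^n$ is twisted by the Artin--Schreier sheaf of a Fermat polynomial and then contracted to the origin. The Deligne--Laumon theorem shows that the cohomology does not change during the contraction. The argument also improves the explicit estimates on affine spaces.
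\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $U$ be a smooth variety over a field of characteristic $p>0$. If the field is finite, Deligne's finiteness theorem \cite{EK} leaves only finitely many possibilities, up to twist, for a simple $\ell$-adic local system on $U$ of bounded rank and bounded ramification. Over an algebraically closed field such local systems can move in families, but one still expects their Betti numbers to be bounded. For Artin--Schreier sheaves, bounds were given by Katz \cite{Ka01}, after work of Bombieri and Adolphson--Sperber, and were sharpened by Wan and Zhang \cite{WZ}. The tame case is due to Orgogozo \cite{Or}. The general case was settled by Hu and Teyssier \cite{HT}.

The purpose of this paper is to give a short proof of the main theorem of \cite{HT}. We begin with its most concrete consequence, in which $\lc_D(\cL)$ denotes the largest logarithmic slope of $\cL$ at the generic points of $D$, in the sense of Abbes and Saito \cite{AS}.

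\begin{theorem}[{\cite[Theorem 1.1]{HT}}]\label{thm_smooth}
Let $X$ be smooth and proper of dimension $n$ over an algebraically closed field of characteristic $p$, and let $U$ be the complement of a reduced divisor $D$. There is $A\in\bN$ such that, whatever the prime $\ell\neq p$, every $\Qlbar$-local system $\cL$ on $U$ satisfies
\[
h^j(U,\cL)\leq A\cdot(\lc_D(\cL)+1)^{\min(j,2n-j)}\cdot\rk\cL\qquad(0\leq j\leq 2n).
\]
\end{theorem}

On affine spaces we obtain an explicit estimate. For $i\geq2$ it improves \cite[Theorem 1.3]{HT}, see Remark \ref{rem_bi}.

\begin{theorem}\label{thm_affine}
Let $\cL$ be a $\Qlbar$-local system on $\bA^n$ over an algebraically closed field of characteristic $p\neq\ell$, and let $H=\bP^n-\bA^n$. Then
\[
h^i(\bA^n,\cL)\leq(\lc_H(\cL)+2)^i\cdot\rk\cL\qquad(0\leq i\leq n).
\]
\end{theorem}

The main theorem allows singular schemes, constructible sheaves and families. Following \cite{HT,HTcoh}, ramification is then measured by elements of $\bQ[\Coh(X)]$, the $\bQ$-vector space with basis the isomorphism classes of coherent sheaves on $X$. For a coherent sheaf $\mathcal M$ on a smooth curve and a closed point $x$, let $\tau_x(\mathcal M)$ be the length of the torsion submodule of $\mathcal M_x$. We extend $\tau_x$ and pullbacks by linearity.

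\begin{definition}\label{def_bounded}
Let $X$ be of finite type over an algebraically closed field. A constructible sheaf $\cF$ on $X$ has \emph{log conductors bounded by} $\cE\in\bQ[\Coh(X)]$ if
\[
\lc_x(g^*\cF)\leq\tau_x(g^*\cE)
\]
for all morphisms $g:C\to X$ from a smooth curve over that field and all closed points $x\in C$. Here $\lc_x$ is the largest slope at $x$ for the classical upper numbering.
\end{definition}

A linear form $\mu:\bQ[\Coh(X)]\to\bQ$ is \emph{admissible} if $\mu(\cE)\in\bN$ and $\mu(\cE\oplus\cE')\leq\mu(\cE)+\mu(\cE')$ for all coherent sheaves $\cE,\cE'$. For $\cE\in\bQ[\Coh(X)]$, we write $\cE^+$ for the sum of the terms of $\cE$ with positive coefficient.

\begin{theorem}[{\cite[Theorem 1.6]{HT}}]\label{thm_main}
Let $X\to S$ be a proper morphism of schemes of finite type over a perfect field of characteristic $p$, whose fibres have dimension $\leq n$. Let $\Sigma$ be a stratification of $X$. There exist an admissible $\mu:\bQ[\Coh(X)]\to\bQ$ and $P_0,\dots,P_n\in\bN[x]$, with $\deg P_i=i$, having the following property.

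Let $\sbar$ be a geometric point of $S$, let $\ell\neq p$, let $\Lambda$ be $\Qlbar$ or a finite field of characteristic $\ell$, and let $\cE\in\bQ[\Coh(X)]$. If $\cF$ is a $\Sigma_\sbar$-constructible $\Lambda$-sheaf on $X_\sbar$ with log conductors bounded by $\cE_\sbar$, then
\[
h^j(X_\sbar,\cF)\leq P_{\min(j,2n-j)}(\mu(\cE^+))\cdot\Rk\cF\qquad(0\leq j\leq2n).
\]
\end{theorem}

With the function $\cE\mapsto\mu(\cE^+)$, this is \cite[Theorem 1.6]{HT} for all $\cE$. When $\cE$ has no negative coefficient, it is also the version with an admissible function stated in \cite[\S7]{HT}. For arbitrary $\cE$ that version needs the positive part, see Remark \ref{rem_plus}.

\subsection*{On the proof of Theorem \ref{thm_main}}
The essential case is the middle cohomology of a local system $\cL$ on $\bA^n$. Choose $m$ prime to $p$ and slightly larger than the conductor of $\cL$. Write $\cN(f)$ for the Artin--Schreier sheaf of a function $f$, and consider the local systems
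\[
\cG_{\lambda,t}=[x\mapsto\lambda x]^*\cL\otimes\cN\bigl(t(x_1^m+\dots+x_n^m)\bigr).
\]
For general $t$ we show that
\[
h^n_c(\cL)=h^n_c(\cG_{1,0})\leq h^n_c(\cG_{1,t})=h^n_c(\cG_{0,t})=(m-1)^n\cdot\rk\cL .
\]
The inequality follows from Artin's vanishing theorem, and the last equality from the Künneth formula. For the middle equality, we approach infinity along the curves $w\mapsto w^py+w^{p-1}e_i$, where $y\in\bA^n$ has $y_i\neq0$ and $e_i$ is the $i$-th basis vector. On each of them all the slopes of $\cG_{\lambda,t}$ equal $pm-1$, whatever $y$ and $\lambda$ are, so the Deligne--Laumon theorem applies.

Only polynomial curves of degree $\leq p$ occur, and they form a family of finite type. This makes the general case elementary. We cut $X$ into pieces which are finite étale over affine spaces, and we define $\mu(\cE)$ from the lengths of torsion of $\cE$ on the preimages of these curves.

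The proof in \cite{HT}, which is the only other one known to us, twists in one variable and pushes forward along a pencil of lines. It then has to bound the conductor of a higher direct image on $\bA^{n-1}$. This uses Abbes--Saito theory, singular supports, characteristic cycles and estimates for the ramification of nearby cycles. Its dévissage uses Chow's lemma, normalization in families and the two companion papers \cite{HTcoh,HTsc}. None of this enters our proof of Theorem \ref{thm_main}. Since Theorems \ref{thm_smooth} and \ref{thm_affine} are phrased with Abbes--Saito conductors, we deduce them at the very end using Hu's comparison with conductors on curves \cite{Hu}, which \cite{HT} also uses.

Several ideas are borrowed. Twisting by a dominant Artin--Schreier sheaf, and improving its ramification by a radicial pullback, are used in \cite{Hu} and in \cite[\S5]{HT}, where the second device is attributed to Saito \cite{Sa}. Deformation to a Fermat polynomial goes back to Deligne \cite[\S8]{De}. Bounding the middle Betti number by specialization, and the others by weak Lefschetz, is the method of Wan and Zhang \cite{WZ}. The reduction to affine space by the étale covers of Kedlaya \cite{Ke} occurs in \cite{HT}, and earlier, together with the Deligne--Laumon theorem, in the work of Achinger \cite{Ac}. Our contribution is the contraction argument of Proposition \ref{contraction} and the dévissage through one bounded family of curves.

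\subsection*{Linear overview}
Section 2 collects facts on conductors on curves. Section 3 contains the contraction argument, and Section 4 deduces the estimates on affine spaces. Section 5 proves Theorem \ref{thm_main}, and then Theorems \ref{thm_smooth} and \ref{thm_affine}.

\begin{notation}
The following conventions hold throughout.
\begin{itemize}
\item $k$ is a perfect field of characteristic $p>0$. It is algebraically closed in Sections 2, 3 and 4. Geometric points are spectra of algebraically closed fields.
\item $\Lambda$ is $\Qlbar$ or a finite field of characteristic $\ell$, where $\ell\neq p$. A local system is a lisse $\Lambda$-sheaf of finite rank.
\item $h^j$ and $h^j_c$ are the dimensions of $H^j$ and $H^j_c$, and $\Rk\cF$ is the largest dimension of a stalk of $\cF$.
\item A stratification $\Sigma$ is a finite partition into locally closed subsets. A sheaf is $\Sigma$-constructible if it is a local system on each of them.
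\end{itemize}
\end{notation}

\section{Conductors on curves}

\begin{recollection}\label{slopes}
Let $x$ be a closed point of a smooth curve $C$ over $k$, and let $\cF$ be a constructible sheaf on a dense open subset of $C$. The Galois group $G_x$ of the local field at $x$ acts on the generic stalk of $\cF$. The upper numbering filtration $G_x^u$ attaches slopes to this representation \cite[Chapter 1]{Ka88}. The largest one is $\lc_x(\cF)$, which we take to be $0$ for the zero representation. Their sum with multiplicities is $\sw_x(\cF)$. Thus $\lc_x(\cF)\leq\sw_x(\cF)$, and for $c\geq0$ we have $\lc_x(\cF)\leq c$ if and only if $G^u_x$ acts trivially for all $u>c$. We use the following classical facts, see \cite[Chapters 1, 2]{Ka88} and \cite[Sommes trig., \S3]{SGA4h}.
\begin{enumerate}
\item A local system and its dual have the same slopes. If $\cN$ has rank one and $\lc_x(\cN)>\lc_x(\cF)$, all the slopes of $\cF\otimes\cN$ equal $\lc_x(\cN)$.
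\item Suppose that $\Lambda$ contains a primitive $p$-th root of unity, and fix one. The cover $T^p-T=f$ then defines a rank one sheaf $\cN(f)$, which depends only on $f$ modulo functions of the form $g^p-g$. If $f$ has a pole of order $d$ prime to $p$ at $x$, then $\lc_x(\cN(f))=d$.
\item (Grothendieck--Ogg--Shafarevich.) A local system $\cL$ on $\bA^1$ satisfies
\[
\chi(\bA^1,\cL)=\chi_c(\bA^1,\cL)=\rk\cL-\sw_\infty(\cL).
\]
\end{enumerate}
\end{recollection}

\begin{recollection}\label{reduction}
A $\Qlbar$-local system $\cL$ on a smooth variety $U$ has a lattice over the ring of integers of a finite extension of $\bQ_\ell$. Let $\cL_0$ be its reduction modulo the maximal ideal. It has the same rank as $\cL$, and $h^j_c(U,\cL)\leq h^j_c(U,\cL_0)$ by universal coefficients. Wild inertia groups act on the lattice through finite $p$-groups, and taking invariants under such a group commutes with reduction. Hence $\cL$ and $\cL_0$ have the same slopes, also after pullback to any curve.

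In \cite[\S7]{HT}, the condition of Definition \ref{def_bounded} for a $\Qlbar$-sheaf is imposed on the reductions of an integral model. This implies the condition used here, because at the generic point of a curve the reduction of a lattice is a subquotient of $\mathcal H^0$ of the reduction of the model.
\end{recollection}

\begin{lemma}\label{direct_image}
Let $\rho:C\to\bA^1$ be finite étale, let $\overline C$ be the smooth compactification of $C$, and let $\cF$ be a local system on $C$. If $\lc_\infty(\rho_*\Lambda)\leq c$ and $\lc_x(\cF)\leq c$ for all $x\in\overline C-C$, then $\lc_\infty(\rho_*\cF)\leq c$.
\end{lemma}

\begin{proof}
Put $G=G_\infty$ and view each $G_x$, for $x\in\overline C-C$, as an open subgroup of $G$. We first check that $G^u\cap G_x\subset G_x^u$. It suffices to do so for the images $J'\subset J$ of $G_x\subset G$ in the sufficiently large finite quotients of $G$. The lower numbering satisfies $J'_v=J'\cap J_v$, so $[J'_0:J'_v]\leq[J_0:J_v]$. The Herbrand functions \cite[Chapter IV]{Se} therefore satisfy $\psi_{J'}\leq\psi_J$, and
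\[
J^u\cap J'=J'_{\psi_J(u)}\subset J'_{\psi_{J'}(u)}=(J')^u .
\]

The representations of $G$ attached to $\rho_*\Lambda$ and $\rho_*\cF$ are $\bigoplus_x\Lambda[G/G_x]$ and $\bigoplus_x\Ind_{G_x}^GM_x$, where $M_x$ is the representation attached to $\cF$ at $x$. Let $u>c$. Since $G^u$ acts trivially on $G/G_x$, it lies in $G_x$, hence in $G_x^u$. So it acts trivially on $M_x$. Being normal in $G$, it acts trivially on $\Ind_{G_x}^GM_x$.
\end{proof}

\section{Contraction of a twisted local system}

In this section, $\Lambda$ is finite and contains a primitive $p$-th root of unity.

\begin{recollection}\label{acyclicity}
Let $\pi:V\to\bA^1$ be of finite type and let $\cG$ be a constructible sheaf on $V$. We say that $\cG$ is \emph{locally acyclic} at a closed point $v$ if the stalk at $v$ of its vanishing cycles with respect to $\pi$ is zero. We need three standard properties.
\begin{enumerate}
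\item Let $\phi:W\to V$ be smooth or a finite universal homeomorphism. Then $\phi^*\cG$ is locally acyclic at a closed point $w$ if and only if $\cG$ is locally acyclic at $\phi(w)$. Indeed, vanishing cycles commute with $\phi^*$, by smooth base change and by topological invariance of the étale site.
\item If $\pi$ factors as $V\to B\to\bA^1$, where $V\to B$ is universally locally acyclic relative to $\cG$ and $B\to\bA^1$ is smooth, then $\cG$ is locally acyclic everywhere \cite[Th.\ finitude, Appendice, 2.7]{SGA4h}.
\item If $\pi$ is proper and $\cG$ is locally acyclic at every closed point, then the sheaves $R^j\pi_*\cG$ are local systems \cite[XIII, 2.1]{SGA7}.
\end{enumerate}
\end{recollection}

We use the following special case of the Deligne--Laumon theorem.

\begin{theorem}[{\cite[Théorème 2.1.1]{La}}]\label{DL}
Let $B$ be of finite type over $k$, let $W\to B$ be a separated smooth relative curve, and let $Z\subset W$ be the image of a section. Let $\cG$ be a local system of constant rank on $W-Z$. Assume that the Swan conductor of $\cG|_{W_b-Z_b}$ at $Z_b$ is the same for all closed points $b\in B$. Then $W\to B$ is universally locally acyclic relative to the extension by zero of $\cG$.
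\end{theorem}

Closed points suffice here because, by the same reference, this Swan conductor is a constructible function on $B$.

\begin{definition}
A \emph{test curve} in $\bA^n$ is a morphism $\gamma:\bA^1\to\bA^n$ whose coordinates are polynomials of degree $\leq p$. It may be constant.
\end{definition}

\begin{proposition}\label{contraction}
Let $n\geq1$, let $m\geq2$ be prime to $p$, let $t\in k^\times$, and put $f=t(x_1^m+\dots+x_n^m)$. Let $\cL$ be a local system on $\bA^n$ such that $\lc_\infty(\gamma^*\cL)<pm-1$ for every test curve $\gamma$. Then
\[
h^n_c(\bA^n,\cL\otimes\cN(f))=(m-1)^n\cdot\rk\cL .
\]
\end{proposition}

\begin{proof}
Let $\sigma:\bA^n\times\bA^1\to\bA^n$ be the map $(x,\lambda)\mapsto\lambda x$. Let $\cG$ be the extension by zero of $\sigma^*\cL\otimes\cN(f(x))$ to $\bP^n\times\bA^1$, and let $\pi$ be the projection to $\bA^1$. We claim that $\cG$ is locally acyclic at every closed point.

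On $\bA^n\times\bA^1$ this holds because $\pi$ is smooth and $\cG$ is a local system. Up to a permutation of the coordinates, any other closed point is of the form $([0:y_1:\dots:y_n],\lambda)$ with $y_1\neq0$. Put
\[
B=\{(y,\lambda)\in\bA^n\times\bA^1: y_1\neq0\},\qquad
W=\{(y,\lambda,z)\in B\times\bA^1: y_1+z\neq0\},
\]
and let $Z\subset W$ be the section $z=0$ of the smooth relative curve $W\to B$. Consider the morphism
\[
\phi:W\to\bP^n\times\bA^1,\qquad(y,\lambda,z)\mapsto\bigl([z^p:y_1+z:y_2:\dots:y_n],\lambda\bigr).
\]
It is the composite of three morphisms over the $\lambda$-line. The first is the open immersion
\[
W\to(\bA^{n+1}-\{0\})\times\bA^1,\qquad(y,\lambda,z)\mapsto(z,y+ze_1,\lambda).
\]
The second raises the first coordinate to the $p$-th power, and is a finite universal homeomorphism. The third is the smooth projection to $\bP^n\times\bA^1$. The points to be treated lie in $\phi(Z)$, and $\phi^*\cG$ is the extension by zero of a local system on $W-Z$. By Recollection \ref{acyclicity}(1), (2) and Theorem \ref{DL}, the claim follows if the Swan conductor of $\phi^*\cG$ at $z=0$ is the same on all closed fibres of $W\to B$.

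Fix $(y,\lambda)\in B(k)$. On the punctured fibre we have $x=z^{-p}(y+ze_1)$, so
\[
f(x)=\frac{f(y)}{z^{pm}}+\frac{tm\,y_1^{m-1}}{z^{pm-1}}+(\text{poles of order}<pm-1).
\]
Without changing $\cN(f(x))$, we may replace the first term by $f(y)^{1/p}z^{-m}$. Now $m<pm-1$, the integer $pm-1$ is prime to $p$, and $tm\,y_1^{m-1}\neq0$. Hence $\cN(f(x))$ has slope $pm-1$ at $z=0$. In the coordinate $w=1/z$, the other factor of $\phi^*\cG$ is the pullback of $\cL$ along the test curve
\[
w\mapsto\lambda\,(w^py+w^{p-1}e_1).
\]
Its slopes at $z=0$ are $<pm-1$ by assumption. By Recollection \ref{slopes}(1), the tensor product has Swan conductor $(pm-1)\cdot\rk\cL$. This does not depend on $(y,\lambda)$, which proves the claim.

By Recollection \ref{acyclicity}(3), the stalks of $R^n\pi_*\cG$ at $\lambda=1$ and $\lambda=0$ have the same dimension. Since $\sigma^*\cL$ is constant on the fibre $\lambda=0$, proper base change gives
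\[
h^n_c(\bA^n,\cL\otimes\cN(f))=h^n_c(\bA^n,\cN(f))\cdot\rk\cL .
\]
The non-constant rank one sheaf $\cN(tx^m)$ on $\bA^1$ has $h^0_c=h^2_c=0$, hence $h^1_c=m-1$ by Recollection \ref{slopes}(2), (3). The Künneth formula yields $h^n_c(\bA^n,\cN(f))=(m-1)^n$.
\end{proof}

\section{Betti numbers on affine spaces}

Artin's vanishing theorem says that a constructible sheaf on an affine $k$-variety of dimension $n$ has no cohomology in degrees $>n$. By Poincaré duality, a local system on $\bA^n$ therefore has $H^j_c=0$ unless $n\leq j\leq2n$.

The next two lemmas are known consequences of this. The first is a case of the specialization principle of \cite{WZ}. The second is Deligne's weak Lefschetz theorem, see \cite[\S3]{Ka93} and \cite[\S6]{HT}. We include the proofs.

\begin{lemma}\label{specialization}
Assume that $\Lambda$ is finite. Let $\cG$ be a local system on $\bA^n\times\bA^1$, and let $\cG_t$ be its restriction to $\bA^n\times\{t\}$. Then $h^n_c(\bA^n,\cG_0)\leq h^n_c(\bA^n,\cG_t)$ for all but finitely many $t\in k$.
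\end{lemma}

\begin{proof}
Let $\pi$ be the projection to $\bA^1$. The stalk of $R^j\pi_!\cG$ at $t$ is $H^j_c(\bA^n,\cG_t)$, so $R^j\pi_!\cG=0$ for $j<n$. The Leray spectral sequence gives
\[
H^0_c(\bA^1,R^n\pi_!\cG)=H^n_c(\bA^{n+1},\cG)=0 .
\]
Thus the constructible sheaf $R^n\pi_!\cG$ has no nonzero section supported at $0$. This means that its stalk at $0$ injects into its generic stalk.
\end{proof}

\begin{lemma}\label{lefschetz}
Assume that $\Lambda$ is finite. Let $\cL$ be a local system on $\bA^n$, where $n\geq1$. For a general affine hyperplane $A$, the map $H^i(\bA^n,\cL)\to H^i(A,\cL|_A)$ is injective for $i<n$.
\end{lemma}

\begin{proof}
Let $\iota:\bA^n\to\bP^n$ be the inclusion and let $Q\subset\bP^n\times(\bP^n)^\vee$ be the universal hyperplane. The formation of $R\iota_*\cL$ commutes with pullback along the smooth map $Q\to\bP^n$. By generic base change \cite[Th.\ finitude, 1.9]{SGA4h}, it then commutes with restriction to a general fibre $D$ of $Q\to(\bP^n)^\vee$. For such a hyperplane $D$ and $A=D\cap\bA^n$, we get an exact sequence
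\[
H^i_c(\bP^n-D,R\iota_*\cL)\to H^i(\bA^n,\cL)\to H^i(A,\cL|_A).
\]
The first group is dual to $H^{2n-i}(\bP^n-D,\iota_!\cL^\vee)$. It vanishes for $i<n$ because $\bP^n-D$ is affine.
\end{proof}

\begin{theorem}\label{affine}
Let $\cL$ be a local system on $\bA^n$, and let $c\geq0$ be a real number such that $\lc_\infty(\gamma^*\cL)\leq pc$ for every test curve $\gamma$. For $0\leq i\leq n$, both $h^i(\bA^n,\cL)$ and $h^{2n-i}_c(\bA^n,\cL)$ are at most $(c+2)^i\cdot\rk\cL$.
\end{theorem}

\begin{proof}
The assumption passes to $\cL^\vee$, so the two assertions are equivalent by Poincaré duality. By Recollection \ref{reduction} we may suppose that $\Lambda$ is finite. We enlarge it so that it contains a primitive $p$-th root of unity. The assumption also passes to the restriction of $\cL$ to an affine hyperplane. By Lemma \ref{lefschetz} and induction on $n$, only the case $i=n$ remains, and it is trivial if $n=0$.

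Let $n\geq1$ and choose $m\in\{\lfloor c\rfloor+2,\lfloor c\rfloor+3\}$ prime to $p$. Then $m\geq2$, $pc<pm-1$ and $m-1\leq c+2$. Apply Lemma \ref{specialization} to $\cL\otimes\cN(t(x_1^m+\dots+x_n^m))$, viewed as a local system in the variables $(x,t)$. For a general $t\in k^\times$, that lemma and Proposition \ref{contraction} give
\[
h^n_c(\bA^n,\cL)\leq h^n_c\bigl(\bA^n,\cL\otimes\cN(t(x_1^m+\dots+x_n^m))\bigr)=(m-1)^n\cdot\rk\cL .\qedhere
\]
\end{proof}

\section{Betti numbers in proper families}

We fix $X\to S$, $\Sigma$ and $n$ as in Theorem \ref{thm_main}.

\begin{recollection}\label{spreading}
We spread out twice, in the following standard way. Let $B$ be of finite type over $k$. Suppose that over each geometric point of $B$ we are given a finite diagram of schemes of finite type and coherent sheaves, some of which are fibres of fixed objects over $B$. The diagram may be required to satisfy finitely many conditions of the following kinds:
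\begin{itemize}
\item a morphism is an immersion, an open immersion, surjective, finite, proper, étale, or smooth of relative dimension one;
\item a scheme is empty, a sheaf is locally free, or a map of sheaves is an isomorphism.
\end{itemize}
Then there are finitely many integral $B$-schemes of finite type, each carrying such a diagram, such that every geometric point of $B$ lifts to one of them.

Indeed, let $B'\subset B$ be closed and non-empty, and let $\Spec R$ be an integral affine open subscheme of $B'_{\mathrm{red}}$. An algebraic closure of the fraction field of $R$ is the union of its finitely generated $R$-subalgebras. By \cite[\S8 and 17.7.8]{EGA}, the diagram over this field descends with its properties to the spectrum $T$ of one of them. The image of $T$ contains a non-empty open subset of $B'$, and geometric points of that subset lift to $T$ by the Nullstellensatz. We conclude by noetherian induction on $B'$.
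\end{recollection}

\subsection{Dévissage}
We only need the following easy generic form of Kedlaya's theorem \cite{Ke}.

\begin{lemma}\label{etale_cover}
Let $Y$ be a non-empty reduced scheme of finite type over an algebraically closed field $K$ of characteristic $p$. Some non-empty open subset of $Y$ is finite étale over $\bA^N_K$, for some $N\leq\dim Y$.
\end{lemma}

\begin{proof}
We may suppose that $Y$ is integral of dimension $N\geq1$. Using a separating transcendence basis and shrinking $Y$, we make $Y$ finite étale over $\{g\neq0\}\subset\bA^N_K$ for a nonzero polynomial $g$. After a linear change of coordinates and a scaling, $g$ is monic in $x_N$. Sending $y$ to $x_N+g^{-p}$ gives an isomorphism
\[
K[x_1,\dots,x_{N-1},y][x_N]\big/\bigl((x_N-y)g^p+1\bigr)\simeq K[x_1,\dots,x_N][1/g].
\]
The relation is monic in $x_N$, and its derivative with respect to $x_N$ is the unit $g^p$. Hence $(x_1,\dots,x_{N-1},y)$ is a finite étale map from $\{g\neq0\}$ to $\bA^N_K$.
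\end{proof}

\begin{definition}
Let $T$ be an $S$-scheme. A \emph{cell} over $T$ is a subscheme $U\subset X_T$ which maps into a single stratum of $\Sigma$, together with a finite étale $T$-morphism $\rho:U\to\bA^N_T$, where $N\leq n$.
\end{definition}

\begin{lemma}\label{cells}
There are finitely many $S$-schemes $T$ of finite type such that:
\begin{enumerate}
\item every geometric point of $S$ lifts to one of them;
\item each $X_T$ is, as a set, the disjoint union of finitely many cells $U_1,U_2,\dots$ over $T$, with $U_1\cup\dots\cup U_i$ open for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Recollection \ref{spreading}, it suffices to construct such a partition of each geometric fibre $X_\sbar$. A non-empty reduced closed subscheme of $X_\sbar$ has a non-empty open subset contained in a stratum. By Lemma \ref{etale_cover}, a smaller non-empty open subset is a cell. We remove it and conclude by noetherian induction.
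\end{proof}

\begin{construction}\label{curves}
Let $(U,\rho)$ be a cell over an $S$-scheme $T$ of finite type. Test curves in $\bA^N_T$ are parametrized by the space $\Gamma=\bA^{N(p+1)}_T$ of their coefficients. Let $C\to\bA^1_\Gamma$ be the pullback of $\rho$ along the universal test curve $\bA^1_\Gamma\to\bA^N_T$. It comes with an $S$-morphism $C\to U\to X$.

At a geometric point $\gamma$ of $\Gamma$, we get a finite étale cover $\rho_\gamma:C_\gamma\to\bA^1$. Let $\overline C_\gamma$ be the smooth compactification of $C_\gamma$. Since $X\to S$ is proper, $C_\gamma\to X$ extends uniquely to an $S$-morphism $g_\gamma:\overline C_\gamma\to X$.
\end{construction}

\begin{lemma}\label{bounded}
In Construction \ref{curves}, the following hold.
\begin{enumerate}
\item For each coherent sheaf $\cE$ on $X$, the total length of the torsion subsheaf of $g_\gamma^*\cE$ is bounded independently of $\gamma$.
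\item The number $\lc_\infty(\rho_{\gamma*}\Lambda)$ is bounded independently of $\gamma$, $\ell$ and $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every coherent sheaf on $\overline C_\gamma$ is the direct sum of a vector bundle and finitely many sheaves $\cO/\cO(-a_ix_i)$, where the $x_i$ are closed points. Apply Recollection \ref{spreading} over $\Gamma$. We obtain finitely many integral $\Gamma$-schemes $\Gamma'$, to one of which each $\gamma$ lifts, and over each of them:
\begin{itemize}
\item a smooth proper relative curve $\overline C$ which contains $C_{\Gamma'}$ as the complement of a finite number $b$ of disjoint sections;
\item an $S$-morphism $g:\overline C\to X$ extending $C_{\Gamma'}\to X$;
\item an isomorphism $g^*\cE\simeq\mathcal V\oplus\bigoplus_i\cO/\cO(-a_ix_i)$, where $\mathcal V$ is locally free and the $x_i$ are sections.
\end{itemize}
If $\gamma$ lifts to $\Gamma'$, the corresponding fibre of $(\overline C,g)$ is $(\overline C_\gamma,g_\gamma)$. The torsion of $g_\gamma^*\cE$ then has length $\sum_ia_i$, which proves (1).

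For (2), use the schemes $\Gamma'$ obtained for $\cE=0$. Recollection \ref{slopes}(3) gives
\[
\lc_\infty(\rho_{\gamma*}\Lambda)\leq\sw_\infty(\rho_{\gamma*}\Lambda)=\deg\rho_\gamma-\chi_c(C_\gamma,\Lambda)=\deg\rho_\gamma-2\chi(\overline C_\gamma,\cO)+b .
\]
The right-hand side does not involve $\Lambda$, and it is constant on each $\Gamma'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}
Fix schemes $T$ and partitions into cells as in Lemma \ref{cells}. For one of these finitely many cells $U$ and a coherent sheaf $\cE$ on $X$, let $\mu_U(\cE)\in\bN$ be the maximum of the lengths in Lemma \ref{bounded}(1). This is subadditive for direct sums, so $\sum_U\mu_U$ extends linearly to an admissible form $\mu$. Choose positive integers $a$, $\delta$ and $\alpha$ which bound, respectively, the number of cells, the degrees of their maps $\rho$, and the conductors in Lemma \ref{bounded}(2). Put
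\[
P_i(x)=a\delta\,(x+\alpha+2)^i .
\]

Let $\sbar$, $\Lambda$, $\cE$ and $\cF$ be as in the theorem, and put $c=\mu(\cE^+)+\alpha$. Lift $\sbar$ to one of the schemes $T$, and let $\rho:U\to\bA^N_T$ be a cell of the partition of $X_T$. The restriction of $\cF$ to $U_\sbar$ is a local system. Hence $\cL=\rho_{\sbar*}(\cF|_{U_\sbar})$ is a local system on $\bA^N_\sbar$ of rank at most $\delta\cdot\Rk\cF$.

Let $\gamma$ be a test curve in $\bA^N_\sbar$. It is a geometric point of $\Gamma$ above $\sbar$, and $\gamma^*\cL=\rho_{\gamma*}(\cF|_{C_\gamma})$. For $x\in\overline C_\gamma-C_\gamma$, Definition \ref{def_bounded} applied to $\overline C_\gamma\to X_\sbar$ gives
\[
\lc_x(\cF|_{C_\gamma})\leq\tau_x(g_\gamma^*\cE)\leq\tau_x(g_\gamma^*(\cE^+))\leq\mu(\cE^+).
\]
Lemma \ref{direct_image} now shows that $\lc_\infty(\gamma^*\cL)\leq c\leq pc$. By Theorem \ref{affine},
\[
h^j_c(U_\sbar,\cF)=h^j_c(\bA^N_\sbar,\cL)\leq\delta\,(c+2)^{2N-j}\cdot\Rk\cF\qquad(N\leq j\leq2N),
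\]
and these groups vanish for all other $j$. In this range $2N-j\leq\min(j,2n-j)$, because $N\leq j$ and $N\leq n$. Finally $X_\sbar$ is proper, so the excision sequences of the partition give
\[
h^j(X_\sbar,\cF)\leq\sum_{U\subset X_T}h^j_c(U_\sbar,\cF)\leq a\delta\,(c+2)^{\min(j,2n-j)}\cdot\Rk\cF .
\]
This is the required estimate.\qed

\begin{remark}\label{rem_plus}
If $\mu$ is to be linear, $\cE^+$ cannot be replaced by $\cE$. Take $k$ algebraically closed, let $S$ consist of two rational points $s_0,s_1$, and stratify $X=\bP^1_S$ by $\bA^1_S$ and its complement. Let $\cE$ be the structure sheaf of the point $\infty$ of $X_{s_1}$. For $m$ prime to $p$, the extension by zero of $\cN(x^m)$ to $X_{s_1}$ has log conductors bounded by $m\cE_{s_1}$ and has $h^1=m-1$. This forces $\mu(\cE)>0$. But the constant sheaf on $X_{s_0}$ has log conductors bounded by $(-m\cE)_{s_0}$, and $P_1(-m\mu(\cE))<0$ for large $m$.
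\end{remark}

To pass to Abbes--Saito conductors, we use the following comparison.

\begin{theorem}[{\cite[Theorems 1.4 and 1.5]{Hu}}]\label{comparison}
Let $D$ be a reduced divisor on a smooth scheme $Y$ of finite type over an algebraically closed field of characteristic $p$, and let $\cL$ be a local system on $Y-D$. Let $g:C\to Y$ be a morphism from a smooth connected curve with $g(C)\not\subset D$, and let $e$ be the multiplicity of $g^*D$ at a closed point $x$. Then $\lc_x(g^*\cL)\leq e\,(\lc_D(\cL)+1)$. If $D$ is smooth, then $\lc_x(g^*\cL)\leq e\,\lc_D(\cL)$.
\end{theorem}

In \cite{Hu} the first inequality is stated for non-logarithmic conductors, which lie between $\lc$ and $\lc+1$. The coefficients there are finite, and the case of $\Qlbar$ follows by Recollection \ref{reduction}.

\subsection{Proof of Theorem \ref{thm_smooth}}
Treating the components separately, we may suppose that $X$ is connected. Let $\cF$ be the extension by zero of $\cL^\vee$ to $X$. By Theorem \ref{comparison}, it has log conductors bounded by $(\lc_D(\cL)+1)\cdot\cO_D$. Poincaré duality and Theorem \ref{thm_main} for $\Sigma=\{U,D\}$ give
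\[
h^j(U,\cL)=h^{2n-j}(X,\cF)\leq P_{\min(j,2n-j)}\bigl((\lc_D(\cL)+1)\,\mu(\cO_D)\bigr)\cdot\rk\cL .
\]
So $A=\max_iP_i(\mu(\cO_D))$ is suitable.\qed

\subsection{Proof of Theorem \ref{thm_affine}}
A test curve $\gamma$ extends to a morphism $\bP^1\to\bP^n$, and the pullback of $H$ has multiplicity at most $p$ at $\infty$. Theorem \ref{comparison} gives $\lc_\infty(\gamma^*\cL)\leq p\,\lc_H(\cL)$. Hence Theorem \ref{affine} applies with $c=\lc_H(\cL)$.\qed

\begin{remark}\label{rem_bi}
The estimate in \cite[Theorem 1.3]{HT} is $h^i(\bA^n,\cL)\leq b_i(\lc_H(\cL))\cdot\rk\cL$, where $b_0=1$, $b_1=x$, $b_2=x^2+7x+9$, and so on. The recursion defining these polynomials gives $b_i(x)\geq(x+2)\,b_{i-1}(x+3)$ for $i\geq2$ and $x\geq0$, so that $b_i(x)>(x+2)^i$. For $i=1$, their estimate follows by restricting to a general line with Lemma \ref{lefschetz}, and then using Recollection \ref{slopes}(3) and Theorem \ref{comparison}.
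\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} A. Abbes and T. Saito, \emph{Ramification of local fields with imperfect residue fields}, Amer. J. Math. \textbf{124} (2002), 879--920.

\bibitem{Ac} P. Achinger, \emph{Wild ramification and $K(\pi,1)$ spaces}, Invent. Math. \textbf{210} (2017), 453--499.

\bibitem{De} P. Deligne, \emph{La conjecture de Weil. I}, Publ. Math. IHÉS \textbf{43} (1974), 273--307.

\bibitem{SGA4h} P. Deligne et al., \emph{Cohomologie étale} (SGA $4\frac12$), Lecture Notes in Math. \textbf{569}, Springer, 1977.

\bibitem{SGA7} P. Deligne and N. Katz, \emph{Groupes de monodromie en géométrie algébrique} (SGA 7 II), Lecture Notes in Math. \textbf{340}, Springer, 1973.

\bibitem{EK} H. Esnault and M. Kerz, \emph{A finiteness theorem for Galois representations of function fields over finite fields (after Deligne)}, Acta Math. Vietnam. \textbf{37} (2012), 531--562.

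\bibitem{EGA} A. Grothendieck, \emph{Éléments de géométrie algébrique IV}, parts 3 and 4, Publ. Math. IHÉS \textbf{28} (1966) and \textbf{32} (1967).

\bibitem{Hu} H. Hu, \emph{Semi-continuity of conductors, and ramification bound of nearby cycles}, J. Reine Angew. Math. \textbf{804} (2023). Numbering as in arXiv:2102.06105.

\bibitem{HT} H. Hu and J.-B. Teyssier, \emph{Estimates for Betti numbers and relative Hermite-Minkowski theorem for perverse sheaves}, arXiv:2502.11060.

\bibitem{HTcoh} H. Hu and J.-B. Teyssier, \emph{Bounding ramification with coherent sheaves}, arXiv:2502.11055.

\bibitem{HTsc} H. Hu and J.-B. Teyssier, \emph{Semi-continuity for conductor divisors of étale sheaves}, arXiv:2502.11063.

\bibitem{Ka88} N. Katz, \emph{Gauss sums, Kloosterman sums, and monodromy groups}, Ann. of Math. Studies \textbf{116}, Princeton University Press, 1988.

\bibitem{Ka93} N. Katz, \emph{Affine cohomological transforms, perversity, and monodromy}, J. Amer. Math. Soc. \textbf{6} (1993), 149--222.

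\bibitem{Ka01} N. Katz, \emph{Sums of Betti numbers in arbitrary characteristic}, Finite Fields Appl. \textbf{7} (2001), 29--44.

\bibitem{Ke} K. Kedlaya, \emph{More étale covers of affine spaces in positive characteristic}, J. Algebraic Geom. \textbf{14} (2005), 187--192.

\bibitem{La} G. Laumon, \emph{Semi-continuité du conducteur de Swan (d'après P. Deligne)}, Astérisque \textbf{82--83} (1981), 173--219.

\bibitem{Or} F. Orgogozo, \emph{Constructibilité et modération uniformes en cohomologie étale}, Compos. Math. \textbf{155} (2019), 711--757.

\bibitem{Sa} T. Saito, \emph{Characteristic cycles and the conductor of direct image}, J. Amer. Math. Soc. \textbf{34} (2021), 369--410.

\bibitem{Se} J.-P. Serre, \emph{Local fields}, Graduate Texts in Math. \textbf{67}, Springer, 1979.

\bibitem{WZ} D. Wan and D. Zhang, \emph{Betti number bounds for varieties and exponential sums}, arXiv:2501.12623.

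\end{thebibliography}

\end{document}
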